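\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathtools, amssymb, hyperref, url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\!E}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A plethystic isomorphism from the Koszul complex]
{A short Koszul complex proof of the modular plethystic isomorphism
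$\Sym^{N-1}\E \otimes \bigwedge^{N+1}\Sym^{d+1}\E
\cong \Delta^{(2,1^{N-1})}\Sym^d\E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the natural module for $\SL_2(\F)$, where $\F$ is any field.
Mart\'inez and Wildon proved that an explicit map $\phi$ from
$\Sym^{N-1}\E \otimes \bigwedge^{N+1}\Sym^{d+1}\E$ to
$\Delta^{(2,1^{N-1})}\Sym^d\E$ is an $\SL_2(\F)$-isomorphism. We give a
short self-contained proof of their theorem. A telescoping sum shows that
$\phi$ is a Koszul differential, written in terms of the linear syzygies
between binary forms of degree $d+1$. Equivariance follows at once, and one
division by a linear form produces the inverse of $\phi$, for which we
obtain a closed formula.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $\F$ be a field of any characteristic and let $E$ denote the natural
$\SL_2(\F)$-module. When $\F = \C$, isomorphisms between the plethysms
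$\Delta^\lambda\Sym^d\E$ can be detected by characters, and many are known:
see \cite{PW}. In prime characteristic equality of characters is not
enough. Hermite reciprocity and the Wronskian isomorphism were extended to
all fields in \cite{AFPRW} and \cite{McDW}, and Mart\'inez and Wildon then
found an isomorphism for the hook partition $(2,1^{N-1})$. Our aim is to
give a simpler proof of their result. We recall the functor
$\Delta^{(2,1^{N-1})}$ in \S\ref{subsec:prelim} and their map $\phi$ in
\S\ref{subsec:phi}.

\begin{theorem}[{\cite[Theorem 1.1]{MW}}]\label{thm:main}
For all $N \in \N$ and $d \in \N_0$, the map $\phi$ of
Definition~\ref{defn:phi} gives an $\SL_2(\F)$-isomorphism
\[ \Sym^{N-1}\E \otimes \bw^{N+1}\Sym^{d+1}\E
   \;\cong\; \Delta^{(2,1^{N-1})}\Sym^d\E. \]
\end{theorem}

We know of two earlier approaches. In \cite{MW}, an involution locates the
image of $\phi$, equivariance is reduced to a calculation in
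$\mathfrak{sl}_2(\C)$, and bijectivity comes from a triangularity argument
in a semistandard basis. Guti\'errez, Mart\'inez, Szwej and Wildon
\cite{GMSW} later gave a more conceptual construction, which works for every
hook partition. They model plethysms by symmetric and alternating
polynomials, so that, as in Grinberg's note \cite{Grinberg}, the Wronskian
isomorphism is multiplication by a Vandermonde determinant. Their
isomorphism is then obtained from an evaluation map. For the partition
$(2,1^{N-1})$ this route still needs the polynomial model, the Wronskian
isomorphism, a proof of injectivity, and a proof that the image lies in the
Weyl module. To reach Theorem~\ref{thm:main} as stated, the resulting map
must also be matched with $\phi$.

Our proof has none of these steps. It takes place in an exterior algebra,
and uses the Koszul differential $\partial$ and one injective algebra
homomorphism~$\delta$. Lemma~\ref{lemma:koszul} states that
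$\delta\phi = \partial$, which makes $\phi$ equivariant.
Lemma~\ref{lemma:image} writes down a preimage of each element of
$\Delta^{(2,1^{N-1})}\Sym^d\E$. Rank--nullity then forces both that $\phi$
is injective and that its image contains nothing else. In
\S\ref{sec:final} we read off the inverse of $\phi$ and the $\GL_2(\F)$
version of the theorem.

The maps $\partial$ and $\delta$ are classical. The image of $\delta$ is
generated by the linear syzygies of a power of the ideal $(X,Y)$ of
$\F[X,Y]$. Products of such syzygies were studied, in any number of
variables, by Bruns, Conca and R\"omer \cite{BCR1, BCR2}, whose bracket
notation we adapt. By \cite[Theorem~5.2]{BCR2}, Koszul cycles of large
enough degree are sums of such products; Lemma~\ref{lemma:koszul} is an
explicit instance of this. Our contribution is to recognise $\phi$ in this
setting and to invert it there. The closing dimension count is the one in
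\cite[Proposition~1.7]{MW}. We repeat it, and our proof assumes no result
from any of these papers.

\subsection{Preliminaries}\label{subsec:prelim}
All tensor products are over $\F$. Choose a basis $X$, $Y$ of $E$, so that
$\Sym^c\E$ is the space of forms of degree $c$ in $\F[X,Y]$. Let
$V = \Sym^d\E$ and $W = \Sym^{d+1}\E$, with bases
\[ v_i = X^{d-i}Y^i \quad (0 \le i \le d), \qquad
   w_k = X^{d+1-k}Y^k \quad (0 \le k \le d+1). \]
Thus $Xv_i = w_i$ and $Yv_i = w_{i+1}$. We write
$A = \Sym^{N-1}\E \otimes \bw^{N+1}W$ for the left-hand side in
Theorem~\ref{thm:main}.

\subsubsection*{Schur functor}
As in \cite{MW}, the right-hand side $\Delta^{(2,1^{N-1})}V$ is by
definition the kernel of
\[ \mu : \bw^N V \otimes V \rightarrow \bw^{N+1}V, \qquad
   u \otimes v \mapsto u \wedge v. \]

\subsubsection*{Exterior algebras}
Let $K = \F(X,Y)$ be the field of rational functions. We work in
$K \otimes \bw V$ and $K \otimes \bw W$, the exterior algebras over $K$ of
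$K \otimes V$ and $K \otimes W$. The group $\GL_2(\F)$ acts on each
diagonally, by ring automorphisms. A form may now occur either as a scalar
or as a vector. To distinguish these roles we write $p[u]$ for
$p \otimes u$, where $p \in K$ and $u$ is in $\bw V$ or $\bw W$. Since
$\Sym^{N-1}\E$ and $V$ are subrepresentations of $K$, there are inclusions
of representations
\[ A \subseteq K \otimes \bw^{N+1}W, \qquad
   \bw^N V \otimes V \subseteq K \otimes \bw^N V, \]
where in the second we identify $u \otimes v$ with $v[u]$.

\subsubsection*{The maps $\partial$ and $\delta$}
The \emph{Koszul differential} is the $K$-linear endomorphism $\partial$ of
$K \otimes \bw W$ given, for $f_1, \ldots, f_r \in W$, by
\begin{equation}\label{eq:partial}
\partial [f_1 \wedge \cdots \wedge f_r]
 = \sum_{\alpha=1}^r (-1)^{\alpha-1} f_\alpha\,
 [f_1 \wedge \cdots \wedge \widehat{f_\alpha} \wedge \cdots \wedge f_r],
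\end{equation}
where the hat marks an omitted factor. It is clear from this formula that
$\partial$ commutes with $\GL_2(\F)$ and satisfies the Leibniz rule
\begin{equation}\label{eq:Leibniz}
\partial(x \wedge y) = (\partial x)\, y - x \wedge \partial y
\qquad \text{for $x \in K \otimes W$ and $y \in K \otimes \bw W$.}
\end{equation}
Let $\delta : K \otimes \bw V \rightarrow K \otimes \bw W$ be the
$K$-algebra homomorphism such that
\begin{equation}\label{eq:delta}
\delta[v] = X[Yv] - Y[Xv] \qquad \text{for $v \in V$.}
\end{equation}

\begin{lemma}\label{lemma:delta}
The map $\delta$ is injective, satisfies $\partial\delta = 0$, and commutes
with $\SL_2(\F)$.
\end{lemma}

\begin{proof}
The vectors $\delta[v_i] = X[w_{i+1}] - Y[w_i]$ are linearly independent
over~$K$, and the exterior powers of an injective linear map are injective.
Next, $\partial\delta[v] = XYv - YXv = 0$, so $\partial\delta = 0$
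by~\eqref{eq:Leibniz}. Finally, the right-hand side of~\eqref{eq:delta} is
an alternating bilinear function of the pair $(X,Y) \in E \times E$. Hence
\begin{equation}\label{eq:det}
g \cdot \delta[v] = (\det g)\, \delta[g \cdot v]
\qquad \text{for $g \in \GL_2(\F)$.}
\end{equation}
If $\det g = 1$ then the ring homomorphisms $g\delta$ and $\delta g$ agree
on $K$ and on every $[v]$, and so they are equal.
\end{proof}

\subsection{The Mart\'inez--Wildon map $\phi$}\label{subsec:phi}
For $\mbf{k} = (k_1, \ldots, k_{N+1})$ with
$0 \le k_1 < \cdots < k_{N+1} \le d+1$, let $\B(\mbf{k})$ be the set of
integer tuples $\mbf{i} = (i_1, \ldots, i_N)$ such that
$k_\alpha \le i_\alpha < k_{\alpha+1}$ for each $\alpha$. Let $|\mbf{i}|$
and $|\mbf{k}|$ denote the sums of the entries.

\begin{definition}[{\cite[Definition 1.8]{MW}}]\label{defn:phi}
Let $\phi : A \rightarrow \bw^N V \otimes V$ be the $\F$-linear map such
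that, for $0 \le s \le N-1$ and $\mbf{k}$ as above,
\[ \phi\bigl( X^{N-1-s}Y^s \otimes
   w_{k_1} \wedge \cdots \wedge w_{k_{N+1}} \bigr)
   = \sum_{\mbf{i} \in \B(\mbf{k})} v_{i_1} \wedge \cdots \wedge v_{i_N}
   \otimes v_{s + |\mbf{k}| - N - |\mbf{i}|}. \]
\end{definition}

The last subscript is between $0$ and $d$ because
$|\mbf{k}| - k_{N+1} \le |\mbf{i}| \le |\mbf{k}| - k_1 - N$.

\begin{example}
Let $N = 1$ and $k < \ell$. In bracket notation,
$\phi[w_k \wedge w_\ell] = \sum_{k \le i < \ell} v_{k+\ell-1-i}[v_i]$. On
applying $\delta$ the sum telescopes:
\begin{align*}
\delta\phi[w_k \wedge w_\ell]
 &= \sum_{k \le i < \ell}
    \bigl( w_{k+\ell-1-i}[w_{i+1}] - w_{k+\ell-i}[w_i] \bigr) \\
 &= w_k[w_\ell] - w_\ell[w_k] = \partial[w_k \wedge w_\ell].
\end{align*}
We show next that the general case is a product of $N$ such sums.
\end{example}

\section{Proof that $\phi$ is an $\SL_2(\F)$-isomorphism}

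\subsection{$\phi$ is a Koszul differential}
We use the familiar rescaling of the basis that turns $\partial$ into the
boundary map of a simplex.

\begin{lemma}\label{lemma:koszul}
We have $\delta\phi(a) = \partial a$ for all $a \in A$.
\end{lemma}

\begin{proof}
Set $e_k = [w_k]/w_k$. Then $\partial e_k = 1$ and
\begin{equation}\label{eq:step}
e_{i+1} - e_i = \frac{[Yv_i]}{Yv_i} - \frac{[Xv_i]}{Xv_i}
 = \frac{\delta[v_i]}{XYv_i}.
\end{equation}
Let $s$ and $\mbf{k}$ be as in Definition~\ref{defn:phi}. We have
\[ e_{k_1} \wedge \cdots \wedge e_{k_{N+1}}
   = e_{k_1} \wedge (e_{k_2} - e_{k_1}) \wedge \cdots
   \wedge (e_{k_{N+1}} - e_{k_N}). \]
Each difference $e_{k_{\alpha+1}} - e_{k_\alpha}$ is killed by $\partial$,
and is the sum of~\eqref{eq:step} over $k_\alpha \le i < k_{\alpha+1}$.
Hence, by~\eqref{eq:Leibniz},
\begin{align*}
\partial(e_{k_1} \wedge \cdots \wedge e_{k_{N+1}})
 &= (e_{k_2} - e_{k_1}) \wedge \cdots \wedge (e_{k_{N+1}} - e_{k_N}) \\
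 &= \sum_{\mbf{i} \in \B(\mbf{k})}
    \frac{\delta[v_{i_1} \wedge \cdots \wedge v_{i_N}]}
         {(XY)^N v_{i_1} \cdots v_{i_N}}.
\end{align*}
Multiply through by the scalar $X^{N-1-s}Y^s w_{k_1} \cdots w_{k_{N+1}}$.
The left-hand side becomes $\partial a$ for the basis element
$a = X^{N-1-s}Y^s[w_{k_1} \wedge \cdots \wedge w_{k_{N+1}}]$ of~$A$. On the
right, the coefficient of $\delta[v_{i_1} \wedge \cdots \wedge v_{i_N}]$
becomes the Laurent monomial of $Y$-degree $s + |\mbf{k}| - N - |\mbf{i}|$
and total degree
\[ (N-1) + (N+1)(d+1) - N(d+2) = d. \]
This monomial is $v_{s + |\mbf{k}| - N - |\mbf{i}|}$, so the right-hand
side becomes $\delta\phi(a)$.
\end{proof}

\subsection{The image of $\phi$ contains $\Delta^{(2,1^{N-1})}V$}
The homomorphism $\delta$ turns the equation $\mu(z) = 0$ into a
divisibility statement.

\begin{lemma}\label{lemma:image}
Let $z = \sum_{j=0}^d u_j \otimes v_j \in \ker\mu$, where
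$u_j \in \bw^N V$. Then
\begin{equation}\label{eq:preimage}
a = \frac{1}{X} \sum_{j=0}^d\, [Xv_j] \wedge \delta[u_j]
\end{equation}
lies in $A$, and $\phi(a) = z$.
\end{lemma}

\begin{proof}
We have $\sum_j v_j \wedge u_j = (-1)^N\mu(z) = 0$. Applying $\delta$ gives
\[ X \sum_j\, [Yv_j] \wedge \delta[u_j]
   = Y \sum_j\, [Xv_j] \wedge \delta[u_j]. \]
By~\eqref{eq:delta}, both sums lie in $\Sym^N\E \otimes \bw^{N+1}W$; that
is, their coefficients in a basis of $\bw^{N+1}W$ are forms of degree $N$.
Since $X$ and $Y$ are coprime, $X$ divides every coefficient of the second
sum. Thus $a \in A$. Now Lemma~\ref{lemma:koszul}, the
rule~\eqref{eq:Leibniz} and $\partial\delta = 0$ give
\[ \delta\phi(a) = \partial a = \frac{1}{X}\sum_j Xv_j\, \delta[u_j]
   = \delta\Bigl( \sum_j v_j[u_j] \Bigr) = \delta z. \]
As $\delta$ is injective, $\phi(a) = z$.
\end{proof}

\subsection{$\phi$ is an $\SL_2(\F)$-isomorphism}
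It remains to compare dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:image} we have $\im\phi \supseteq \ker\mu$. Hence, by
rank--nullity and Pascal's rule,
\begin{align*}
\dim A \ge \dim\im\phi \ge \dim\ker\mu
 &\ge (d+1)\binom{d+1}{N} - \binom{d+1}{N+1} \\
 &= (d+2)\binom{d+1}{N} - \binom{d+2}{N+1} \\
 &= N\binom{d+2}{N+1} = \dim A.
\end{align*}
Equality holds throughout, so $\phi$ is injective and its image is
$\ker\mu = \Delta^{(2,1^{N-1})}V$. For $g \in \SL_2(\F)$ and $a \in A$,
Lemmas~\ref{lemma:delta} and~\ref{lemma:koszul} give
\begin{equation}\label{eq:equivariant}
\delta\phi(g \cdot a) = \partial(g \cdot a) = g \cdot \partial a
 = g \cdot \delta\phi(a) = \delta\bigl(g \cdot \phi(a)\bigr).
\end{equation}
As $\delta$ is injective, $\phi(g \cdot a) = g \cdot \phi(a)$.
\end{proof}

\section{Final remarks}\label{sec:final}

We record two consequences of the proof. The first is a closed formula for
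the inverse of $\phi$.

\begin{corollary}\label{cor:inverse}
The inverse of $\phi$ is the restriction to $\Delta^{(2,1^{N-1})}V$ of the
$\F$-linear map $\psi : \bw^N V \otimes V \rightarrow A$ that sends
$v_{i_1} \wedge \cdots \wedge v_{i_N} \otimes v_j$ to
\[ \sum_{\mbf{c} \in \{0,1\}^N,\ \mbf{c} \ne \mbf{0}}
   X^{|\mbf{c}|-1}(-Y)^{N-|\mbf{c}|} \otimes
   w_j \wedge w_{i_1+c_1} \wedge \cdots \wedge w_{i_N+c_N}. \]
\end{corollary}

\begin{proof}
Expand~\eqref{eq:preimage} using $Xv_j = w_j$ and
$\delta[v_i] = X[w_{i+1}] - Y[w_i]$. The result is $\psi(z)$ together with
the terms for $\mbf{c} = \mbf{0}$. These are exactly the terms having a
negative power of $X$, and they sum to zero because $a \in A$.
\end{proof}

For example, if $N = 2$ and $d = 4$ then
\[ \phi(Y \otimes w_1 \wedge w_3 \wedge w_4)
   = v_1 \wedge v_3 \otimes v_3 + v_2 \wedge v_3 \otimes v_2. \]
The map $\psi$ sends the first summand to
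$Y \otimes w_1 \wedge w_3 \wedge w_4 - X \otimes w_2 \wedge w_3 \wedge w_4$
and the second to $X \otimes w_2 \wedge w_3 \wedge w_4$, and so returns the
original vector.

The second consequence is the lift to $\GL_2(\F)$, in which each of the $N$
syzygies contributes one factor of the determinant.

\begin{corollary}[{\cite[Corollary 3.1]{MW}}]\label{cor:GL}
The map $\phi$ gives a $\GL_2(\F)$-isomorphism
\[ \Sym^{N-1}\E \otimes \bw^{N+1}\Sym^{d+1}\E
   \;\cong\; {\det}^N \otimes \Delta^{(2,1^{N-1})}\Sym^d\E. \]
\end{corollary}

\begin{proof}
Let $g \in \GL_2(\F)$. By~\eqref{eq:det}, $g\delta = (\det g)^N\delta g$ on
$K \otimes \bw^N V$. Using this in the last step of~\eqref{eq:equivariant},
we get $\phi(g \cdot a) = (\det g)^N g \cdot \phi(a)$.
\end{proof}

As in \cite[Corollary 3.2]{MW}, taking $\F = \C$ and comparing the traces
of the diagonal matrix with entries $1$ and $q$ yields the identity
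\[ q^{\frac{N(N-1)}{2}} [N]_q \qbinom{d+2}{N+1}_q
   = s_{(2,1^{N-1})}(1, q, \ldots, q^d). \]

Our argument depends on treating the single tensor factor $V$ in
$\bw^N V \otimes V$ as a space of scalars. For hooks with a longer first
row there are several such factors, and we do not address that case. The
corresponding isomorphism, conjectured in \cite[Conjecture 3.3]{MW}, is
proved in \cite[Theorem 1.1]{GMSW}.

\end{document}
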